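\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dlog}{\mathop{d\log}\nolimits}
\newcommand{\fp}{\mathop{\mathrm{fp}}\nolimits}
\newcommand{\Log}{\mathop{\mathrm{Log}}\nolimits}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cL}{{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\title{Liouville's theorem for multiple integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} If a differential form of any degree has an elementary
primitive, then it has one which is a {\sl polynomial in logarithms} of
elements algebraic over its field of definition. For double and triple
integrals of algebraic functions the polynomial can be taken linear. For
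$\iint fe^g\,dx\,dy$, with $f,g$ algebraic and $g$ non-constant, the existence
of an elementary primitive is decidable.
\end{abstract}
\maketitle

Call a $q$-fold integral {\sl elementary} if its integrand, a closed $q$-form
$\omega$, equals $d\eta$ for a form $\eta$ with elementary coefficients. Thus
$\iint f\,dx\,dy$ is elementary if $f=\partial_xu+\partial_yv$ for some
elementary functions $u,v$. The problem treated here is to find out which new
functions can be needed to write down $\eta$.

For $q=1$ the answer is Liouville's theorem: only constant multiples of
logarithms, cf. \cite{ostrowski,rosenlicht}, and \cite{cr} for line integrals.
Risch's algorithm \cite{risch1,risch2} rests on it, and it has an extension to
ordinary linear differential equations \cite{ds}. For $q\ge 2$ the work known
to us concerns either primitives in the field of the integrand (Picard's
problem, cf. \cite{ps,ck}), or rational forms, whose integrals are always
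elementary \cite{ccw}. The equation $d\eta=\omega$ is now underdetermined: the
differential of any elementary form can be added to $\eta$. So one cannot
show, as is done for $q=1$, that a {\sl given} primitive has a special shape.
Nor is the answer visible one variable at a time: $\iint e^{x^2+y^2}dx\,dy$ is
elementary, while $\iint e^{x^2+y^3}dx\,dy$ will turn out not to be.

The main result is Theorem \ref{retract}, which projects all elementary
functions linearly onto the polynomials in logarithms, compatibly with the
derivations. It gives Liouville's theorem for forms of all degrees over any
differential field of characteristic zero, and indeed for all linear systems of
partial differential equations (Corollary \ref{liouville}). In this generality
the degree of the polynomial cannot be bounded, even for double integrals
(Proposition \ref{sharp}).

More can be said for the classical integrands. (i) For algebraic forms of degree
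$q\le 3$ the logarithms enter linearly, and in every degree the non-zero
integrals of the first kind are non-elementary (Theorem \ref{algebraic}).
(ii) All $q$-fold integrals on a variety are elementary if its 0-cycles are
supported in dimension less than $q$ (Proposition \ref{chow}). (iii) For
$\iint fe^g\,dx\,dy$ there is an explicit criterion and an algorithm (Theorems
\ref{exponential} and \ref{algorithm}). We do not obtain an algorithm for
arbitrary elementary integrands.

\section{Elementary extensions and logarithms} \label{general}
{\bf Notations.} All fields have characteristic zero. A differential ring is a
commutative ring $R$ with commuting derivations $\partial_1,\dots,\partial_n$.
Denote by $\Omega^{\bullet}(R)$ the exterior algebra over $R$ on symbols
$dx_1,\dots,dx_n$, with the differential $d=\sum_idx_i\wedge\partial_i$, and put
$\dlog a:=da/a$. The derivations of a differential field $K$ extend uniquely to
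its algebraic closure $\Kb$. If $K$ is algebraic over $k(x_1,\dots,x_n)$ and
$\partial_i=\partial/\partial x_i$, then
$\Omega^{\bullet}(K)=\Omega^{\bullet}_{K|k}$, and the notions below do not
depend on the transcendence base $x_1,\dots,x_n$.

{\it Definition.} 1. An extension $L|K$ of differential fields is
{\sl elementary} if it is a finite tower of extensions $K'(\theta)|K'$, in each
of which $\theta$ is algebraic, or $d\theta=\dlog a$ with $a\in K'^{\times}$, or
$d\theta=\theta\,dg$ with $g\in K'$. An {\sl elementary primitive} of
$\omega\in\Omega^q(K)$ is a form $\eta\in\Omega^{q-1}(L)$ with $d\eta=\omega$,
for such an $L$. New constants are allowed: this is the case $a=1$.

2. Let $\Gamma_K:=\Kb^{\times}\otimes\Q$, and let $\ell(a)\in\Gamma_K$ be the
class of $a$. Set
$$K^{\log}:=\Kb\otimes_{\Q}{\rm Sym}_{\Q}^{\bullet}\Gamma_K,\qquad
d\ell(a):=\dlog a.$$
This is a differential ring, polynomial over $\Kb$ in any basis of $\Gamma_K$.
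The {\sl logarithmic degree} of an element of $K^{\log}$, or of a form over it,
is its degree as such a polynomial. An inclusion $\Kb\subset\overline{L}$
induces an inclusion $K^{\log}\subset L^{\log}$.

3. Denote by $M^q(K)$ the space of forms of {\sl Liouville's shape}
\begin{equation}\label{shape}
d\eta_0+\sum_i\dlog a_i\wedge\gamma_i,\qquad a_i\in\Kb^{\times},\quad
\eta_0,\gamma_i\in\Omega^{q-1}(\Kb),\quad d\gamma_i=0.\end{equation}
Differentiating $\eta_0+\sum_i\ell(a_i)\gamma_i$ with linearly independent
$\ell(a_i)$, one sees that these are exactly the forms over $\Kb$ which have a
primitive of logarithmic degree $\le 1$.

\subsection{The projection onto the logarithms}
Expanding in Puiseux series in the last transcendental of a tower is a classical
device in this subject. It has to be supplemented by the following algebraic
variant of Hadamard's finite part, which removes the iterated logarithms.

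\begin{lemma} \label{finite-part} Let $a\in\Kb^{\times}$ and
$P:=\bigcup_N\Kb((\theta^{-1/N}))$. Extend the derivations termwise to the
polynomial ring $P[\lambda]$ by $d\theta=\dlog a$ and
$d\lambda=d\theta/\theta$. Then there is a $\Kb$-linear map
$\fp:P[\lambda]\to\Kb[\theta]$, commuting with the derivations, such that
$\fp(1)=1$. \end{lemma}
{\it Proof.} One has $d=d_0+\dlog a\cdot\delta$. Here $d_0$ differentiates the
coefficients of the monomials $\theta^s\lambda^j$, and $\delta$ is the termwise
$\Kb$-linear derivation with $\delta\theta^s=s\theta^{s-1}$,
$\delta\lambda=\theta^{-1}$. For a formal variable $\varepsilon$ and $s\in\Q$
write $\theta^{s+\varepsilon}:=\sum_j\theta^s\lambda^j\varepsilon^j/j!$. Put
$B_m:=\prod_{i=1}^m(1+\varepsilon/i)$, so that $B_0=1$. Define $\fp$ on the
monomials by comparing the coefficients of $\varepsilon^j$ in
$$\fp(\theta^{s+\varepsilon}):=\left\{\begin{array}{ll}
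B_s\theta^s&\text{if $s\in{\mathbb Z}_{\ge 0}$,}\\
0&\text{otherwise.}\end{array}\right.$$
An element of $P[\lambda]$ has only finitely many terms with $s\ge 0$, so $\fp$
extends termwise. It commutes with $d_0$, since the coefficients of the $B_m$
are rational numbers.

Further, $\delta\theta^{s+\varepsilon}=(s+\varepsilon)\theta^{s-1+\varepsilon}$.
If $s$ is a positive integer, then $\fp\circ\delta$ and $\delta\circ\fp$ agree
on $\theta^{s+\varepsilon}$, because $(s+\varepsilon)B_{s-1}=sB_s$. For all
other $s$ both of them vanish on it. \qed

\begin{theorem} \label{retract} {\rm (i)} For any elementary extension $L|K$
there is a $K^{\log}$-linear map $\rho:L^{\log}\to K^{\log}$, commuting with the
derivations, such that $\rho(1)=1$.

{\rm (ii)} Let $\theta$ be transcendental over $K$, with $d\theta=\theta\,dg$
and $g\in K$. For any elementary extension $L|K(\theta)$ there is a
$K^{\log}$-linear map $\rho_1:L^{\log}\to\theta K^{\log}$, commuting with the
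derivations, such that $\rho_1(\theta)=\theta$. \end{theorem}
{\it Proof.} The maps of (i) can be composed along a tower, and an algebraic
step does not change $K^{\log}$. So for both parts it suffices to treat
$L=K(\theta)$, where $\theta$ is transcendental and either
$d\theta=\theta\,dg$ or $d\theta=\dlog a$.

Extend the derivations termwise to $P=\bigcup_N\Kb((\theta^{-1/N}))$. They do
not raise the degree in $\theta$, so they are continuous. The field $P$ is
algebraically closed, so there is an embedding $\overline{L}\hookrightarrow P$
over $\Kb(\theta)$. It respects the derivations, since these extend uniquely to
algebraic extensions.

In the exponential case put $P':=P$ and $\lambda:=g$. In the logarithmic case
put $P':=P[\lambda]$, as in Lemma \ref{finite-part}. In both cases
$d\lambda=\dlog\theta$. Any $f\in P^{\times}$ is uniquely of the form
$c\,\theta^s(1+h)$, where $c\in\Kb^{\times}$, $s\in\Q$, and $h$ involves only
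negative powers of $\theta$. Set
$$\Log f:=\ell(c)+s\lambda+\sum_{j\ge 1}(-1)^{j-1}h^j/j\ \in\
P'\otimes_{\Kb}K^{\log}.$$
Then $\Log$ is a homomorphism from $P^{\times}$ to a $\Q$-vector space, and
$d\Log f=\dlog f$. Therefore $\ell(f)\mapsto\Log f$ extends the embedding of
$\overline{L}$ to a homomorphism of differential $K^{\log}$-algebras
$$\iota:L^{\log}\longrightarrow P'\otimes_{\Kb}K^{\log}.$$

In the exponential case $d(c\,\theta^s)=(dc+sc\,dg)\theta^s$. So the maps
$P\to\Kb$ and $P\to\theta\Kb$, which retain the terms with $s=0$ and with $s=1$
respectively, commute with the derivations. Tensoring them with $K^{\log}$ and
composing with $\iota$, we get $\rho$ and $\rho_1$.

In the logarithmic case let $\rho$ be the composition of $\iota$, of
$\fp\otimes{\rm id}$, and of the homomorphism of differential
$K^{\log}$-algebras $K^{\log}[\theta]\to K^{\log}$, $\theta\mapsto\ell(a)$. \qed

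\begin{cor} \label{liouville} Let $K$ be a differential field. A finite system
$\sum_jD_{ij}u_j=f_i$, where $D_{ij}\in K[\partial_1,\dots,\partial_n]$ and
$f_i\in K$, is solvable in an elementary extension of $K$ if and only if it is
solvable in $K^{\log}$.

In particular, $\omega\in\Omega^q(K)$ has an elementary primitive if and only if
$$\omega=d\Big(\sum_{m}(\log a_1)^{m_1}\cdots(\log a_r)^{m_r}\,\eta_m\Big)$$
for finitely many $a_i\in\Kb^{\times}$ and $\eta_m\in\Omega^{q-1}(\Kb)$.
\end{cor}
{\it Proof.} If $(u_j)$ is an elementary solution, then $(\rho(u_j))$ is a
solution in $K^{\log}$. Conversely, finitely many elements of $K^{\log}$ lie in
a domain $K'[\ell(a_1),\dots,\ell(a_r)]$, with $K'|K$ finite and $a_i\in K'$.
Its field of fractions is elementary over $K$. \qed

\subsection{The logarithmic degree}
For $q=1$ Corollary \ref{liouville} gives back the shape (\ref{shape}), by the
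following well-known lemma of Ostrowski's type.

\begin{lemma} \label{ostr} Let $k$ be the field of constants of $\Kb$. Let
$\ell_i=\ell(a_i)$, $1\le i\le r$, be linearly independent in $\Gamma_K$, and
numbered so that $\dlog a_1,\dots,\dlog a_s$ form a basis of the $k$-span of all
$\dlog a_i$ modulo $d\Kb$. Put $R:=\Kb[\ell_1,\dots,\ell_s]$. Then
{\rm (i)} there is a homomorphism of differential $R$-algebras
$\Kb[\ell_1,\dots,\ell_r]\to R$ which does not raise the logarithmic degree;
{\rm (ii)} if $u\in R$ and $du\in\Omega^1(\Kb)$, then
$u\in\Kb+\sum_ik\ell_i$; {\rm (iii)} the constants of $R$ are $k$. \end{lemma}
{\it Proof.} (i) If $j>s$ and $\dlog a_j=db_j+\sum_{i\le s}c_{ij}\dlog a_i$, send
$\ell_j$ to $b_j+\sum_ic_{ij}\ell_i$.

(ii) Let $u=\sum_mu_m\ell^m$ have degree $N\ge 1$. The terms of degree $N$ in
$du$ show that $u_m\in k$ for $|m|=N$. If $N\ge 2$, the terms of degree $N-1$
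give $du_m+\sum_i(m_i+1)u_{m+e_i}\dlog a_i=0$ for $|m|=N-1$. Then all
coefficients of degree $N$ vanish, a contradiction.

(iii) follows from (ii) and the independence of $\dlog a_1,\dots,\dlog a_s$.
\qed

\vspace{4mm}

For $q=2$ no such reduction is possible.

\begin{proposition} \label{sharp} For any $N\ge 1$ there are a field $K$ with
two derivations and a form $\omega\in\Omega^2(K)$ which has a primitive of
logarithmic degree $N$, and none of smaller logarithmic degree.
\end{proposition}
{\it Proof.} Let $K$ be generated over $\C(t)$ by a generic solution of the
equation $\partial_2w=\partial_1^Nz$. That is, $K=\C(t,z_{ij},w_i:i,j\ge 0)$ is
purely transcendental, and
$$\partial_1t=t,\ \ \partial_2t=0,\quad \partial_1z_{ij}=z_{i+1,j},\ \
\partial_2z_{ij}=z_{i,j+1},\quad \partial_1w_i=w_{i+1},\ \
\partial_2w_i=z_{i+N,0}.$$
Put $z=z_{00}$, $w=w_0$, $\omega=z\,dx_1\wedge dx_2$ and $\ell_1=\ell(t)$.
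Integration by parts gives
$$(-1)^NN!\,z\equiv\ell_1^N\partial_1^Nz=\partial_2(\ell_1^Nw)$$
modulo $\partial_1$ of an element of logarithmic degree $N$. So $\omega$ has a
primitive of that degree.

We check that $\dlog t=dx_1$ is not in $d\Kb$. Otherwise, taking a trace, we
find $\psi\in K$ with $\partial_1\psi=1$ and $\partial_2\psi=0$. If $\psi$
involved some $z_{ij}$, with $j$ maximal, then $\partial_2\psi$ would involve
$z_{i,j+1}$. Hence it involves none, and
$0=\partial_2\psi=\sum_iz_{i+N,0}\,\partial\psi/\partial w_i$. So
$\psi\in\C(t)$ and $t\,d\psi/dt=1$, which is impossible.

Suppose that $z\in\partial_1A+\partial_2A$, where $A\subset K^{\log}$ consists of
the elements of logarithmic degree $<N$. Let $J$ be the
$\C[\partial_1,\partial_2]$-module with generators $\dot z,\dot w$ and the
relation $\partial_2\dot w=\partial_1^N\dot z$. There is a $\C(t)$-linear
derivation $K^{\log}\to K^{\log}\otimes_{\C}J$, $u\mapsto\dot u$, such that
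$\dot z_{ij}=\partial_1^i\partial_2^j\dot z$, $\dot w_i=\partial_1^i\dot w$ and
$\ell(a)\mapsto\dot a/a$. It maps $A$ to $A\otimes J$. It commutes with
$\partial_1$ and $\partial_2$, as one checks on the generators. So
$1\otimes\dot z$ vanishes in
$$(A\otimes J)\big/\big(\partial_1(A\otimes J)+\partial_2(A\otimes J)\big)
=(A\dot z\oplus A\dot w)\big/
\{(-\partial_1)^N\varphi\cdot\dot z+\partial_2\varphi\cdot\dot w~|~
\varphi\in A\}.$$
Thus some $\varphi\in A$ satisfies $(-\partial_1)^N\varphi=1$ and
$\partial_2\varphi=0$. By Lemma \ref{ostr} (i), with $a_1=t$, we may assume that
$\varphi\in R$. By Lemma \ref{ostr} (iii) and descending induction on $j$, the
element $\partial_1^j\varphi$ is a polynomial in $\ell_1$ of degree exactly
$N-j$ with constant coefficients. For $j=0$ this contradicts $\varphi\in A$.
\qed

\section{Integrals of algebraic forms} \label{alg-forms}
In this section $F$ is an algebraic closure of $\C(x_1,\dots,x_n)$, and
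$q\ge 1$. A {\sl model} is a smooth irreducible $n$-dimensional variety $U$
with an embedding $\C(U)\subset F$. A form is {\sl of the first kind} if it is
regular on a projective model. A closed form is {\sl of the second kind} if it
is regular on some model $U$, and its class in $H^q(U)$ comes from a smooth
compactification of $U$.

\subsection{Weights}
We use the following facts, where $X$ is a smooth projective compactification of
$U$.

1. The weights of $H^j(U)$ lie in $[j,2j]$. The part $W_j$ is the image of
$H^j(X)$, the quotient ${\rm Gr}^W_{2j}$ is of type $(j,j)$, and $H^{j,0}(X)$
injects into $H^j(U)$, cf. \cite{hodge2}.

2. The cohomology of $U$ with coefficients in an admissible variation of mixed
Hodge structure carries a mixed Hodge structure. It is functorial in $U$ and in
the variation, and compatible with the long exact sequences, cf. \cite{saito},
and \cite{hz} for unipotent variations. For affine $U$ this cohomology is
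computed by the global algebraic de Rham complex of the associated regular
connection \cite{deligne}.

\begin{theorem} \label{algebraic} Suppose that $\omega\in\Omega^q_{F|\C}$ has an
elementary primitive. Then {\rm (i)} it has a primitive of logarithmic degree
$\le(q+1)/2$; {\rm (ii)} if $q\le 3$, it is of Liouville's shape
{\rm (\ref{shape})}; {\rm (iii)} if it is of the second kind, it has an
algebraic primitive; {\rm (iv)} if it is of the first kind, it is zero.
\end{theorem}
{\it Proof.} By Corollary \ref{liouville}, there are an affine model $U$ and
units $a_1,\dots,a_r$ on $U$, with independent $\ell_i=\ell(a_i)$, such that
$\omega$ is regular on $U$ and has a primitive in
$\Omega^{q-1}(U)[\ell_1,\dots,\ell_r]$. We may assume that $U$ dominates any
model given in advance.

Let $\cL_N$ be the connection formed by the polynomials of degree $\le N$ in the
$\ell_i$ over ${\mathcal O}_U$. Then $\cL_1$ underlies the Kummer extension of
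$\Q(-1)^r$ by $\Q(0)$ attached to $a_1,\dots,a_r$. So $\cL_N={\rm Sym}^N\cL_1$
underlies an admissible variation, and $\cL_N/\cL_{N-1}=\Q(-N)^{m_N}$ for some
$m_N$. Put
$$Z_N:=\ker[H^q(U)\to H^q(U,\cL_N)].$$
These are increasing mixed Hodge substructures, $Z_0=0$, and the class of
$\omega$ lies in one of them. By the long exact sequence,
\begin{equation}\label{step}Z_N/Z_{N-1}\hookrightarrow
B_N:={\rm im}\big[H^{q-1}(U)(-N)^{m_N}\to H^q(U,\cL_{N-1})\big].\end{equation}
Hence the weights of $Z_N/Z_{N-1}$ lie in $[q-1+2N,\,2q]$. So $Z_N=Z_{N-1}$ for
$2N>q+1$, which proves (i). Also all weights of $Z_N$ exceed $q$, so
$Z_N\cap W_qH^q(U)=0$. This proves (iii) and, by fact 1, (iv).

For $q\le 2$, (ii) follows from (i). Let $q=3$, so that $[\omega]\in Z_2$. The
quotient $Z_2/Z_1$ is pure of weight 6. Being a subquotient of $H^3(U)$, it is
of type $(3,3)$. By (\ref{step}) it lies in $W_6B_2$, which is a quotient of
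$H^2(X)(-2)^{m_2}$. The latter is polarizable, hence semisimple. So $Z_2/Z_1$ is
spanned by the images of $m_2$-tuples of rational $(1,1)$-classes on $X$. By
the Lefschetz $(1,1)$-theorem these classes vanish on some dense affine open
$U'\subset U$. Therefore $[\omega]$ vanishes in $H^3(U',\cL_1)$, i.e. $\omega$
has a primitive of logarithmic degree $\le 1$. \qed

\vspace{4mm}

{\it Example.} For $q=1$ norms and traces bring the shape (\ref{shape}) down to
the field of the integrand. For $q=2$ the algebraic extension is indispensable.
If $w^2=x^3+1$, then
$$\omega:=\frac{dx\wedge dy}{y^2-x^3-1}
=\dlog\frac{y+w}{y-w}\wedge\frac{dx}{2w}.$$
But $\omega$ has no primitive as in Corollary \ref{liouville} with all $a_i$ and
$\eta_m$ rational. Indeed, otherwise we could take $U$ open in the complement of
the cubic $E\subset{\mathbb P}^2$ given by $y^2=x^3+1$. Then $H^1(U)$ has weight
2, so by (\ref{step}) all $Z_N$ have weight 4. On the other hand, $[\omega]$
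comes from $H^2({\mathbb P}^2\smallsetminus E)=H^1(E)(-1)$, which has weight 3.
It is non-zero on $U$, since its residue along $E$ is a non-zero regular form.

\subsection{Zero-cycles}
Theorem \ref{algebraic} (iv) has a partial converse. It rests on a version of
Abel's theorem, cf. \cite{griffiths}. The reduction by partial fractions in its
proof is that of \cite[Lemma 3.2]{rovinsky}. In \cite[Proposition
3.3]{rovinsky} it serves to show that the closed forms modulo those of the shape
(\ref{shape}) form an ${\mathbb A}^1$-invariant sheaf.

\begin{lemma} \label{abel} Let $C$ be a smooth projective connected curve over
$F$, and $f\in F(C)^{\times}$. Let $\omega\in\Omega^q_{F(C)|\C}$ be closed, and
regular at the zeros and poles of $f$. Then
$\sum_p{\rm ord}_p(f)\,p^{\ast}\omega\in M^q(F)$, where $p^{\ast}$ is induced by
the evaluation ${\mathcal O}_{C,p}\to F$. \end{lemma}
{\it Proof.} We may assume that $f\notin F$. Put $t=f/(f-1)$, and let $\omega'$
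be the trace of $\omega$ to $F(t)$. It is closed. At a point $p$ over $t=0$ the
completed local ring is $F[[u]]$ with $u^e=t$, and the local trace is the sum
over the substitutions $u\mapsto\zeta u$, $\zeta^e=1$. This sum is regular in
$t$ and takes the value $e\,p^{\ast}\omega$ at $t=0$. The same applies over
$t=1$. So the sum in the statement is $\omega'|_{t=0}-\omega'|_{t=1}$, and
$\omega'$ is a form over $R=F[t,(t-\alpha)^{-1}:\alpha\in S]$ for a finite set
$S\subset F\smallsetminus\{0,1\}$.

Decomposing the coefficient of $dt$ into partial fractions, we get
$$\omega'=d\eta+\sum_{\alpha\in S}\dlog(t-\alpha)\wedge\gamma_{\alpha}+\xi,$$
where $\eta,\xi\in R\otimes_F\Omega^{\bullet}_{F|\C}$ and
$\gamma_{\alpha}\in\Omega^{q-1}_{F|\C}$. The coefficient of $dt$ in $d\omega'=0$
gives $\partial\xi/\partial t=\sum_{\alpha}d\gamma_{\alpha}/(t-\alpha)$. A
derivative has no residues, so $d\gamma_{\alpha}=0$ and $\xi$ does not depend on
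$t$. Hence $\omega'|_{t=0}-\omega'|_{t=1}$ is an exact form plus
$\sum_{\alpha}\dlog\frac{\alpha}{\alpha-1}\wedge\gamma_{\alpha}$. \qed

\begin{lemma} \label{moving} Let $X$ be a projective model, and $\omega$ be a
closed $q$-form regular on a dense open $U\subset X$. For a 0-cycle
$z=\sum_in_ip_i$ with $p_i\in U(F)$ put $I(z):=\sum_in_ip_i^{\ast}\omega$. If
$z$ is rationally equivalent to zero on $X_F$, then $I(z)\in M^q(F)$.
\end{lemma}
{\it Proof.} We use a generic projection, as in Chow's moving lemma. Write
$z=\sum_j\varphi_{j\ast}\dv f_j$, where $\varphi_j:C_j\to X_F$ are maps from
smooth projective connected curves and the $f_j$ are non-constant. Let $\Sigma$
be the finite set of the images of their zeros and poles. By Bertini's theorem,
a general linear projection $\pi:X_F\to{\mathbb P}^n_F$ is finite and flat, and
for all $p\in\Sigma$ it is \'etale over $\pi(p)$, with
$\pi^{-1}(\pi(p))\smallsetminus\{p\}\subset U_F$.

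The curve $C_j\times_{{\mathbb P}^n}X_F$ is finite and flat over $C_j$, and
\'etale over the support of $\dv f_j$. One of its components is the graph of
$\varphi_j$. On the normalization of any other component, all zeros and poles of
$f_j$ are mapped to $U_F$, so Lemma \ref{abel} applies there. Summing over these
components and over $j$, we get $I(\pi^{\ast}\pi_{\ast}z-z)\in M^q(F)$.

The cycle $\pi_{\ast}z$ has degree zero. So it is a sum of differences $y-y'$ of
images of points in the support of $z$. The fibres of $\pi$ over $y$ and $y'$
are reduced and lie entirely in $U_F$. Applying Lemma \ref{abel} to the
normalized components of the preimage of the line through $y$ and $y'$, we get
$I(\pi^{\ast}\pi_{\ast}z)\in M^q(F)$. \qed

\begin{proposition} \label{chow} Let $X$ be a smooth projective connected complex
variety. Suppose that $CH_0(Y)\to CH_0(X)$ is surjective for a closed subset
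$Y\subset X$ of dimension $<q$. Then every closed rational $q$-form on $X$ is of
Liouville's shape, and so has an elementary primitive. \end{proposition}
{\it Proof.} Take $F=\overline{\C(X)}$, and let $\omega$, $U$, $I$ be as in Lemma
\ref{moving}. Let $p_0\in U(F)$ be the generic point, so that $I(p_0)=\omega$.
By \cite[Proposition 1]{bs}, some multiple $Np_0$, $N\ge 1$, is rationally
equivalent on $X_F$ to a cycle supported on $Y_F$. Each point of $Y(F)$ is
defined over an algebraically closed subfield $F'\subset F$ of transcendence
degree $<q$ over $\C$. As $X$ is smooth, such a point is rationally equivalent
to a combination of points of $U(F')$. The map $I$ vanishes on the latter, since
$\Omega^q_{F'|\C}=0$. By Lemma \ref{moving}, $N\omega\in M^q(F)$. \qed

\begin{cor} \label{surfaces} On a rationally connected variety, every closed
rational form of positive degree has an elementary primitive. On a smooth
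projective surface which is not of general type, all double integrals are
elementary if and only if $p_g=0$. \end{cor}
{\it Proof.} In the first case $CH_0$ is supported on a point. If $p_g>0$, apply
Theorem \ref{algebraic} (iv). If $p_g=0$, the Albanese map is injective on the
classes of degree zero by \cite{bkl}, so $CH_0$ is supported on a smooth ample
curve. \qed

\section{Exponential integrals} \label{exp-forms}
Consider an integrand $fe^g\,dx_1\wedge\dots\wedge dx_n$, where $f,g$ are
algebraic and $g$ is non-constant. We take $t=g$ as one of the variables. So let
$k$ be algebraically closed, $F_0:=\overline{k(t)}$ and
$F:=\overline{F_0(y_1,\dots,y_m)}$, where $m=n-1\ge 1$. Put
$dy:=dy_1\wedge\dots\wedge dy_m$ and $\nabla:=\partial_t+1$. The spaces
$$H:=F\Big/\sum_i\partial_{y_i}F,\qquad
H^{\log}:=F^{\log}\Big/\sum_i\partial_{y_i}F^{\log},\qquad
V:={\rm im}[H\to H^{\log}]$$
are $F_0[\partial_t]$-modules.

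\subsection{The criterion}
\begin{lemma} \label{regular} The operator $\nabla$ is injective on every
subquotient of the $F_0[\partial_t]$-module $H^{\log}$. \end{lemma}
{\it Proof.} A non-zero element killed by $\nabla$ spans a copy of the simple
module $F_0e^{-t}$. The property of having no subquotient isomorphic to
$F_0e^{-t}$ passes to subquotients, extensions and filtered direct limits. The
logarithmic degree defines a filtration of $H^{\log}$ whose graded pieces are
quotients of direct sums of copies of $H$. So it suffices to check the property
for $H$.

Now $H=H^m_{\rm dR}(F|F_0)$ is a filtered direct limit of modules
$F_0\otimes_{K_0}H^m_{\rm dR}(U|K_0)$, where $K_0|k(t)$ is finite, $U$ is a smooth
$K_0$-variety, and $\partial_t$ acts by the Gauss--Manin connection. This
connection has regular singularities \cite[II.7]{deligne}, whereas $e^{-t}$ is
irregular at infinity over every finite extension of $k(t)$. \qed

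\begin{theorem} \label{exponential} Let $f\in F$. The form
$\omega=fe^t\,dt\wedge dy$ has an elementary primitive if and only if the class
of $f$ in $V$ belongs to $\nabla V$. For $m=1$ this means that
\begin{equation}\label{criterion}f=\partial_tu+u+\partial_yv+
\sum_ic_i\frac{\partial_ya_i}{a_i}\qquad\text{for some }u,v\in F,\
a_i\in F^{\times},\ c_i\in F_0.\end{equation}
If $k=\C$ and $m\le 3$, it is equivalent to $\omega\in M^{m+1}(F(e^t))$.
\end{theorem}
{\it Proof.} By Theorem \ref{retract} (ii), $\omega$ has an elementary primitive
if and only if it has one with coefficients in $e^tF^{\log}$. This says that
$[f]=\nabla h$ for some $h\in H^{\log}$. By Lemma \ref{regular}, applied to
$H^{\log}/V$, any such $h$ lies in $V$. This proves the first assertion.

Thus the condition is that $(f-\nabla u)\,dy$ has a primitive over $F^{\log}$
for some $u\in F$, where $F$ is now considered with the derivations
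$\partial_{y_i}$ only. Its field of constants is then $F_0$. For $m=1$, Lemma
\ref{ostr} turns this condition into (\ref{criterion}).

If $k=\C$, then $F_0$ is isomorphic to $\C$ as an abstract field. So for
$m\le 3$ Theorem \ref{algebraic} (ii) shows that the relative form
$(f-\nabla u)\,dy$ is of the shape (\ref{shape}). It remains to multiply by
$e^tdt$ and to add $d(e^tu\,dy)$. \qed

\subsection{An algorithm for double integrals}
Besides the usual computations on curves, we need two known algorithms.

1. For a degree zero divisor on a curve over a finitely generated field of
characteristic zero, one can decide whether some non-zero multiple of it is
principal, and find the corresponding function \cite{risch2,trager}.

2. One can find all rational solutions of a linear differential system over
$\overline{\Q}(t)$, cf. \cite{barkatou}. By restriction of scalars, the same
holds over a finite extension of $\overline{\Q}(t)$. The right hand side may
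depend linearly on unknown constants: treat them as further unknowns with zero
derivative.

\begin{theorem} \label{algorithm} There is an algorithm which, given elements
$f,g$ of a finite extension of $\overline{\Q}(x_1,x_2)$ with $g$ non-constant,
decides whether $\iint fe^g\,dx_1dx_2$ is elementary. \end{theorem}
{\it Proof.} Complex constants may be adjoined in an elementary extension, so we
can take $k=\overline{\Q}$. Write the integrand as $e^t\,dt\wedge\beta$. Here
$\beta$ is a rational 1-form on a smooth projective geometrically connected
curve $C$ over a finite extension $K_0$ of $k(t)$. Enlarge $K_0$ so that the
poles $p$ of $\beta$ are rational, and let $b_p\in K_0$ be the residues. Recall
that the residues commute with $\partial_t$, cf. \cite{manin}. Note also that
$\nabla$ is injective on $F_0$, and that $K_0\cap\nabla F_0=\nabla K_0$, as one
sees by taking traces.

{\it Step 1.} Using algorithm 2, find all $\Q$-linear relations between the
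$b_p$ modulo $\nabla K_0$. This gives expressions
$$b_p=\sum_in_{pi}c_i+\nabla r_p,\qquad n_{pi}\in\Q,\quad c_i,r_p\in K_0,$$
where the $c_i$ are $\Q$-linearly independent modulo $\nabla F_0$. Since
$\sum_pb_p=0$, the $\Q$-divisors $D_i:=\sum_pn_{pi}\,p$ have degree zero, and
$\sum_pr_p=0$.

{\it Step 2.} Suppose that (\ref{criterion}) holds. Take the residues of both
sides, and project them from $F_0\otimes{\rm Div}(C_{F_0})$ to
$(F_0/\nabla F_0)\otimes{\rm Pic}(C_{F_0})$. We get $\sum_ic_i\otimes[D_i]=0$,
so each $D_i$ has a non-zero principal multiple. Test this by algorithm 1. If
the test fails, the integral is not elementary.

{\it Step 3.} Otherwise find $N\ge 1$ and functions $a_i$ with $\dv a_i=ND_i$.
Find also a 1-form $\beta_0$ with residues $r_p$ at the points $p$, and with no
other residues. Then
$$\beta':=\beta-\nabla\beta_0-\frac{1}{N}\sum_ic_i\dlog a_i$$
has no residues, so it has a class in $H_C:=H^1_{\rm dR}(C|K_0)$. The classes of
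$\beta$ and $\beta'$ in $V$ agree modulo $\nabla V$.

The map $F_0\otimes H_C\to V$ is injective. Indeed, $F_0\otimes H_C$ injects into
$H$. By Lemma \ref{ostr}, an element of the kernel of $H\to V$ can be written as
$\sum_jc'_j\dlog a'_j$ with $\Q$-linearly independent $c'_j\in F_0$. If it has no
residues, then all $a'_j$ lie in $F_0$, and it is zero.

By Lemma \ref{regular}, any solution $h\in V$ of $\nabla h=[\beta']$ lies in
$F_0\otimes H_C$. Taking a trace, we may assume that $h\in H_C$. So by Theorem
\ref{exponential} the integral is elementary if and only if
$\nabla h=[\beta']$ is solvable in $H_C$. This is a linear differential system
over $K_0$, of size twice the genus of $C$, and algorithm 2 decides it. \qed

\vspace{4mm}

{\sc Examples.} 1. For $t=x^2+y^2$ one has
$e^t\,dx\wedge dy=d\big(e^t(x\,dy-y\,dx)/2t\big)$.

2. For $t=x^2+y^3$ one has $e^t\,dx\wedge dy=e^t\,dt\wedge\beta$, where
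$\beta=dy/2x$ is a non-zero regular form on the elliptic curve $x^2=t-y^3$. The
identities
$$\partial_t(1/x)=-1/(2x^3),\qquad\partial_y(y/x)=-1/(2x)+3t/(2x^3)$$
give $\partial_t[\beta]=-[\beta]/6t$. By Lemma \ref{regular}, a solution
$h\in H_C$ of $\nabla h=[\beta]$ has to be of the form $u[\beta]$, where
$u\in k(t)$ and $u'+u-u/6t=1$. Such a $u$ has no poles at $t\neq 0$. It has no
pole at $t=0$ either, as $1/6\notin{\mathbb Z}$. Comparing the degrees gives
$u=1$, which is not a solution. So $\iint e^{x^2+y^3}dx\,dy$ is not elementary.

\vspace{4mm}

{\it Questions.} Does Theorem \ref{algebraic} (ii) hold for $q\ge 4$? Is it
decidable whether an algebraic 2-form is of Liouville's shape? This is the case
of constant $g$, which Theorem \ref{algorithm} leaves out.

\begin{thebibliography}{99}
\bibitem{barkatou} M.A.Barkatou, {\it On rational solutions of systems of linear
differential equations}, J. Symbolic Comput. {\bf 28} (1999), 547--567.
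\bibitem{bkl} S.Bloch, A.Kas, D.Lieberman, {\it Zero cycles on surfaces with
$p_g=0$}, Compositio Math. {\bf 33} (1976), 135--145.
\bibitem{bs} S.Bloch, V.Srinivas, {\it Remarks on correspondences and algebraic
cycles}, Amer. J. Math. {\bf 105} (1983), 1235--1253.
\bibitem{cr} B.F.Caviness, M.Rothstein, {\it A Liouville theorem on integration
in finite terms for line integrals}, Comm. Algebra {\bf 3} (1975), 781--795.
\bibitem{ccw} S.Chen, D.A.Cox, Y.Wang, {\it Symbolic integration of differential
forms: from Abel to Zeilberger}, preprint.
\bibitem{ck} S.Chen, M.Kauers, {\it Some open problems related to creative
telescoping}, J. Syst. Sci. Complex. {\bf 30} (2017), 154--172.
\bibitem{deligne} P.Deligne, {\it \'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163}, Springer, 1970.
\bibitem{hodge2} P.Deligne, {\it Th\'eorie de Hodge, II}, Publ. Math. IH\'ES
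{\bf 40} (1971), 5--57.
\bibitem{ds} J.H.Davenport, M.F.Singer, {\it Elementary and Liouvillian
solutions of linear differential equations}, J. Symbolic Comput. {\bf 2} (1986),
237--260.
\bibitem{griffiths} P.A.Griffiths, {\it Variations on a theorem of Abel},
Invent. Math. {\bf 35} (1976), 321--390.
\bibitem{hz} R.Hain, S.Zucker, {\it Unipotent variations of mixed Hodge
structure}, Invent. Math. {\bf 88} (1987), 83--124.
\bibitem{manin} Yu.I.Manin, {\it Algebraic curves over fields with
differentiation}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 22} (1958), 737--756.
\bibitem{ostrowski} A.Ostrowski, {\it Sur l'int\'egrabilit\'e \'el\'ementaire de
quelques classes d'expressions}, Comment. Math. Helv. {\bf 18} (1946), 283--308.
\bibitem{ps} \'E.Picard, G.Simart, {\it Th\'eorie des fonctions alg\'ebriques de
deux variables ind\'ependantes}, I, II, Gauthier-Villars, 1897, 1906.
\bibitem{risch1} R.H.Risch, {\it The problem of integration in finite terms},
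Trans. Amer. Math. Soc. {\bf 139} (1969), 167--189.
\bibitem{risch2} R.H.Risch, {\it The solution of the problem of integration in
finite terms}, Bull. Amer. Math. Soc. {\bf 76} (1970), 605--608.
\bibitem{rosenlicht} M.Rosenlicht, {\it On Liouville's theory of elementary
functions}, Pacific J. Math. {\bf 65} (1976), 485--492.
\bibitem{rovinsky} M.Rovinsky, {\it Stable birational invariants with Galois
descent and differential forms}, arXiv preprint, June 2010.
\bibitem{saito} M.Saito, {\it Mixed Hodge modules}, Publ. Res. Inst. Math. Sci.
{\bf 26} (1990), 221--333.
\bibitem{trager} B.M.Trager, {\it Integration of algebraic functions}, Ph.D.
thesis, MIT, 1984.
\end{thebibliography}
\end{document}
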